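\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Symmetry breaking of focusing Porous Medium flows in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Aronson-Graveleau solution of $\partial_tU=\Delta U^m$ describes the closing of a spherical hole. We determine its linear stability under non-radial perturbations for all $m>1$ and all dimensions $d\geq2$. Spherical harmonics of degree two are always unstable. Each degree $l\geq3$ changes stability exactly once, transversally, at a value $m_l$, with $m_3>m_4>\dots$ and $m_l-1\sim4/l^2$. Non-radial self-similar solutions bifurcate at each $m_l$ and nowhere else. This picture had been proved only in the plane. We also show, for all $d\geq 2$, that every non-radial self-similar solution close to the radial one has a strictly larger H\"older exponent at the focusing point.
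\end{abstract}

\section{Introduction}
A gas flowing through a porous medium spreads with finite speed. If it surrounds an empty region, this hole shrinks and disappears in finite time, an event known as \textit{focusing}. The density obeys
\begin{equation}
\partial_tU=\Delta U^m,\qquad x\in\R^d,\quad m>1.
\label{eq:pme}
\end{equation}
Aronson and Graveleau \cite{AG} constructed a radial self-similar focusing solution, and Angenent and Aronson \cite{AA95} proved that it governs the last stage of radial hole filling. The similarity exponent is not given by dimensional analysis. It solves a non-linear eigenvalue problem, and no formula for it or for the profile is known when $d\geq2$.
\par
A closing hole need not stay round. Curvature accelerates the front, diffusion along the front flattens its corrugations, and the balance depends on $m$ and on the degree $l$ of the perturbing spherical harmonic. Angenent and Aronson \cite{AA01} proved that infinitely many symmetry breaking bifurcations occur as $m\to1$. The planar computations of Betel\'u, Aronson and Angenent \cite{BAA} suggested a complete picture: no bifurcation for $l=2$, and exactly one for each $l\geq3$. Aronson, van den Berg and Hulshof \cite{ABH} established this picture for $d=2$, after proving that the similarity exponent is monotone in $m$. To our knowledge the question has remained open for $d\geq3$. We settle it here in all dimensions. In $\R^3$ this gives in particular self-similar holes with tetrahedral, octahedral and icosahedral symmetry.
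\par
Focusing also limits the regularity of solutions. Non-negative solutions of \eqref{eq:pme} are H\"older continuous \cite{CF}, but for $d\geq2$ the pressure $U^{m-1}$ of the radial focusing solution is not Lipschitz. Finding the best exponent is a long-standing problem, see \cite{GS} for its history and \cite{SY} for recent estimates with a non-explicit exponent. The natural candidate is the exponent of radial focusing, and the bifurcating solutions are its nearest competitors. We prove that they are all strictly more regular. This is a local statement about self-similar solutions. We do not prove that radial focusing is the worst case among all solutions, nor do we continue the branches far from the bifurcation points.

\section{Model and contents}
We fix $d\geq2$ and consider for $t<0$ solutions of the form
$$
U(x,t)=\alpha^{\frac1{m-1}}(-t)^{\alpha\gamma}\,u\left(\frac{x}{(-t)^\alpha}\right),\qquad\alpha=\frac1{2-(m-1)\gamma},\qquad0<\gamma<\frac2{m-1}.
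$$
Equation \eqref{eq:pme} becomes
\begin{equation}
\Delta u^m=x\cdot\nabla u-\gamma u.
\label{eq:profile}
\end{equation}
A \textit{focusing profile} is a continuous distributional solution $u\geq0$ whose zero set is a compact neighbourhood of the origin, and such that $r^{-\gamma}u(r\omega)$ converges uniformly to a positive function of $\omega\in\mathbb S^{d-1}$ when $r\to+\infty$. Then $U(\cdot,0)$ is homogeneous of degree $\gamma$. We use throughout the notations
$$
N=d-2,\qquad\theta=\frac{m-1}m,\qquad\s=m\gamma,\qquad\eps=(m-1)\gamma=\theta\s,\qquad\mu_l=l(l+N).
$$
Thus $\eps$ is the H\"older exponent of the pressure at the focusing point.
\par
We take the following facts from \cite{AG,AA95,AA01}. There is exactly one $\gamma=\gamma_*(m)$ in $]0,\frac1{m-1}[$ for which a radial focusing profile exists. This profile $u_*$ is unique once its zero set is scaled to be the unit ball. The function $u_*^{m-1}$ is smooth on $\{|x|\geq1\}$, with positive radial derivative at $|x|=1$.
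\par
Let $z=\log|x|$ and $'=d/dz$, and define for $z>0$
\begin{equation}
W=u_*^m,\qquad y=\frac{W'}W,\qquad\kappa=\frac1me^{2z}W^{-\theta},\qquad\tau=\frac{\s_*}y.
\label{eq:variables}
\end{equation}
Displace the level sets of $u_*$ in the $z$ direction by a small multiple of $(-t)^{-\alpha\lambda}\rho(z)Y(\omega)$, where $Y$ is a spherical harmonic of degree $l$. To first order \eqref{eq:pme} gives
\begin{equation}
\rho''+\big(\kappa(1-2\tau)-N\big)\rho'+\big(2\kappa(1-\tau)-\mu\big)\rho=\lambda\kappa\rho,\qquad\mu=\mu_l.
\label{eq:lin}
\end{equation}
This problem is symmetric for the weight $A=\exp\int^z(\kappa(1-2\tau)-N)$. We say that the degree $l$ is \textit{unstable} if its Rayleigh quotient takes positive values, that is, if
\begin{equation}
\int_0^{\infty}\Big[\big(2\kappa(1-\tau)-\mu_l\big)\rho^2-(\rho')^2\Big]A\,dz>0
\label{eq:form}
\end{equation}
for some bounded Lipschitz function $\rho$. The degrees $0$ and $1$ are unstable because one can change the time and place of focusing. The other degrees are described by our first result.

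\begin{theo}
There is an analytic bijection $\mu_*:\,]1,+\infty[\,\to\,]2d,+\infty[$, with $\frac{d\mu_*}{dm}<0$ everywhere, such that the degree $l$ is unstable if and only if $\mu_l<\mu_*(m)$. It satisfies
$$
2\gamma_*<\mu_*-2d\leq(d+2)m\gamma_*,\qquad\mu_*\underset{m\to1}{\sim}\frac4{m-1}.
$$
Hence the degree $2$ is unstable for all $m>1$, and each degree $l\geq3$ is unstable exactly for $m<m_l:=\mu_*^{-1}(\mu_l)$. The sequence $m_l$ is decreasing and $m_l-1\sim4/l^2$.
\label{theo:linear}
\end{theo}

In the next statement two profiles are close if their level sets are graphs over the sphere which are close in the Banach space $\cX$ of Section~\ref{section:setting}. The scale is fixed by requiring that $z$ has mean zero along the free boundary.

\begin{theo}
Let $m_0>1$.
\begin{enumerate}[(i)]
\item If $m_0$ is none of the $m_l$, all focusing profiles with $(m,\gamma,u)$ close enough to $(m_0,\gamma_*,u_*)$ are radial.
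\item Let $m_0=m_l$, and let $G\subset O(d)$ be a closed subgroup whose invariant harmonics of degree $l$ form a line $\R Y$. There is a smooth curve $\eta\mapsto(m(\eta),\gamma(\eta),u_\eta)$ of $G$-invariant focusing profiles through $(m_l,\gamma_*,u_*)$, with holes $\{z\leq\eta Y(\omega)+\mathcal O(\eta^2)\}$.
\item Every non-radial focusing profile with $(m,\gamma,u)$ close enough to $(m_0,\gamma_*,u_*)$ satisfies $\gamma>\gamma_*(m)$.
\end{enumerate}
\label{theo:nonlinear}
\end{theo}

The group $G=O(d-1)$ is admissible in (ii) for every $l$. For $d=3$ so are the symmetry groups of the tetrahedron, the cube and the icosahedron, with $l=3$, $4$ and $6$. No symmetry is assumed in (i) and (iii).
\par
As in \cite{ABH}, we first compare the radial solutions for different $m$ and then their linearizations. What makes this work in every dimension is the choice of variables in Section~\ref{section:radial}, in which the radial orbits are ordered. Section~\ref{section:hodograph} brings the free boundary problem to a fixed compact domain and constructs the principal eigenvalue $\mu_*$. In Section~\ref{section:riccati} the ordering of the orbits is transferred to $\mu_*$ through a Riccati equation. Section~\ref{section:nonradial} treats the non-linear problem and ends with the proofs of both theorems.

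\section{Radial profile and phase plane}
\label{section:radial}
In this section we drop the stars from $\gamma_*,\s_*,\eps_*$. By \eqref{eq:profile} the functions \eqref{eq:variables} solve
\begin{equation}
y'=\kappa(y-\s)-y(y+N),\qquad\kappa'=\kappa(2-\theta y).
\label{eq:plane}
\end{equation}
Since $W^\theta$ is smooth and has a simple zero at $z=0$, we get
\begin{equation}
y=\frac1{\theta z}+\text{smooth},\qquad\kappa=\frac1{(m-1)z}+\text{smooth},\qquad\tau(0)=0,\quad\tau'(0)=\eps.
\label{eq:front}
\end{equation}
Near $|x|=1$, $t=0$ the equation for $U$ is uniformly parabolic, so $U$ is smooth up to $t=0$. This means that $W=e^{\s z}\varphi(e^{-(2-\eps)z})$ with $\varphi$ smooth up to $0$ and $\varphi(0)>0$. Inserting this in \eqref{eq:plane} we find, when $z\to+\infty$,
\begin{equation}
\kappa\sim Ce^{(2-\eps)z},\qquad\kappa(1-\tau)\to\s+N,\qquad\frac{\tau'}{1-\tau}\to2-\eps.
\label{eq:infinity}
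\end{equation}
We now set
\begin{equation}
h=\frac1\s,\qquad L=\s+N\tau,\qquad Q=\frac{\kappa\tau}L,\qquad\Gamma=1-(1-\tau)Q,
\label{eq:defQ}
\end{equation}
so that the first equation of \eqref{eq:plane} reads $\tau'=L\Gamma$.

\begin{prop}
The map $z\mapsto\tau$ is an increasing diffeomorphism from $]0,+\infty[$ onto $]0,1[$. The function $\Gamma$ is non-increasing from $\theta$ to $0$, and $\kappa\tau$ is strictly increasing from $\gamma$ to $+\infty$.
\label{prop:radial}
\end{prop}
\begin{proof}
Near both ends $y>\s$ and $y'<0$. Since $y'<0$ whenever $y=\s$, we have $y>\s$ everywhere. At a zero of $y'$ there holds $y''=\kappa(2-\theta y)(y-\s)$, which is not zero because the orbit is not an equilibrium. If $y'$ vanished, its first and last zeros $z_1,z_2$ would therefore satisfy $y(z_1)<2/\theta<y(z_2)$. The arcs $z\leq z_1$ and $z\geq z_2$ are graphs over the $y$ axis. They lie below the nullcline $\kappa=\frac{y(y+N)}{y-\s}$ and touch it only at $y(z_1)$ and $y(z_2)$ respectively. So they cross and the orbit is periodic, which is absurd. Hence $y'<0$ and $0<\Gamma<1$.
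\par
With $\tau$ as independent variable, \eqref{eq:plane} gives
\begin{equation}
\frac{Q_\tau}Q=\frac{\Gamma-\theta+2h\tau}{\tau(1+Nh\tau)\Gamma},
\label{eq:Q}
\end{equation}
or equivalently
\begin{equation}
\Gamma_\tau=\frac{(1-\Gamma)\Pi}{\tau(1+Nh\tau)\Gamma},\qquad\Pi:=(J-1)\Gamma+\theta-2h\tau,\qquad J:=\frac{\tau(1+Nh\tau)}{1-\tau}.
\label{eq:Gamma}
\end{equation}
The function $J$ is increasing and convex with $J(0)=0$, and \eqref{eq:front}-\eqref{eq:infinity} give $\Gamma(0)=\theta$, $\Gamma(1)=0$. Suppose that $\Pi>0$ on a maximal interval $]\tau_-,\tau_+[$. There $\Gamma$ increases, so $\tau_+<1$. At a zero of $\Pi$ we have $\Pi_\tau=J_\tau\Gamma-2h$, hence $J_\tau\Gamma\leq2h$ at $\tau_+$. If $\tau_->0$ then $J_\tau\Gamma\geq2h$ at $\tau_-$, although $J_\tau\Gamma$ strictly increases in between. If $\tau_-=0$ then $\Gamma(\tau_+)>\theta$, and $\Pi(\tau_+)=0$ yields $J_\tau\Gamma\geq J\Gamma/\tau>2h$ at $\tau_+$. Both cases are impossible, so $\Pi\leq0$. The last claim follows from $\kappa\tau=L(1-\Gamma)/(1-\tau)$.
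\end{proof}

The orbits for different values of $m$ are ordered in these variables.
\begin{prop}
Let $m_1<m_2$ be any two exponents, and index all quantities accordingly. Then $h_2-h_1\geq(\theta_2-\theta_1)/d$, and $Q_1(\tau)\geq Q_2(\tau)$ on $]0,1[$.
\label{prop:order}
\end{prop}
\begin{proof}
By \eqref{eq:Q}, at a zero of $Q_1-Q_2$ the derivative of this difference has the sign of
$$
D(\tau):=(\theta_2-\theta_1)\left(\frac1\tau+Nh_1\right)-(h_2-h_1)\big(2+N(\theta_1-\Gamma_1(\tau))\big).
$$
At $\tau=0$ the difference equals $\theta_2-\theta_1>0$. By \eqref{eq:infinity} we have
$$
Q_1-Q_2=\frac{\Gamma_2-\Gamma_1}{1-\tau}\underset{\tau\to1}{\longrightarrow}\frac{2h_2-\theta_2}{1+Nh_2}-\frac{2h_1-\theta_1}{1+Nh_1}=\frac{-D(1)}{(1+Nh_1)(1+Nh_2)}.
$$
It follows that $D$ cannot be positive on all of $]0,1]$. By Proposition~\ref{prop:radial} this forces $h_2>h_1$. Then $D$ is strictly decreasing and $D(1)\leq0$, which implies the first claim. If $Q_1<Q_2$ on a maximal interval $]\tau_-,\tau_+[$, then $\tau_->0$ and $D(\tau_-)\leq0$, so $D(\tau_+)<0$. This excludes both $\tau_+<1$ and $\tau_+=1$.
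\end{proof}

The limits of the exponent were studied in \cite{AGV}. In our variables the proof is short.
\begin{lem}
We have $\s\to0$ when $m\to+\infty$, and $\theta\s\to1$ when $m\to1$.
\label{lem:limits}
\end{lem}
\begin{proof}
Let $m>2$. As long as $\Gamma\geq1/2$, \eqref{eq:Q} gives $Q_\tau\leq4hQ$. Since $Q(0)=1/m$ and $Q\geq1/2$ when $\Gamma=1/2$, we get $e^{4h}\geq m/2$.
\par
When $m\to1$, $h$ stays bounded by Proposition~\ref{prop:order}. Multiplying \eqref{eq:Gamma} by $\Gamma$ and integrating then gives $\int_0^1|\Pi|\,d\tau\leq C\theta^2$. On $[0,1/2]$ we have $|\Pi|\geq2h\tau-\bar\theta$ with $\bar\theta=\theta(1+Nh/2)$. Hence $(h-\bar\theta)_+^2\leq Ch\theta^2$, which yields $h\leq\theta(1+C\sqrt\theta)$. Finally $h>\theta$ because $\eps<1$.
\end{proof}

\section{Hodograph coordinates and principal eigenvalue}
\label{section:hodograph}
\subsection{Reduction to a compact domain}
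As is customary for this equation, we fix the free boundary by taking the level sets as unknowns. If the set $\{\log u^m=\zeta\}$ is the graph $z=X(\zeta,\omega)$ with $X_\zeta>0$, the chain rule gives
\begin{equation}
\frac{|x|^2X_\zeta}{u^m}\big(\Delta u^m-x\cdot\nabla u+\gamma u\big)=P+P_\zeta+N-\Delta_\omega X-\frac{e^{2X-\theta\zeta}}m(1-\s X_\zeta),
\label{eq:hodo}
\end{equation}
where $P=(1+|\nabla_\omega X|^2)/X_\zeta$. We parametrize the levels by $s\in]0,1[$ through
\begin{equation}
u^m=s^{1/\theta}(1-s)^{-\alpha\s},\qquad X=f(s,\omega)-\alpha\log(1-s).
\label{eq:param}
\end{equation}
The free boundary is now $s=0$ and infinity is $s=1$. Set
$$
\Lambda=1-s+\alpha\eps s,\qquad p=\theta sP=\frac{\Lambda(1+|\nabla_\omega f|^2)}{\alpha+(1-s)f_s}.
$$
Since $\zeta_s=\frac\Lambda{\theta s(1-s)}$, the right-hand side of \eqref{eq:hodo} multiplied by $s\Lambda$ equals
\begin{equation}
\cF(m,\s,f):=s(1-s)p_s+\left(\frac\Lambda\theta-1+s\right)p+s\Lambda(N-\Delta_\omega f)-\frac{e^{2f}}m(1-\eps sf_s).
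\label{eq:F}
\end{equation}
By the smoothness of $W^\theta$ and $\varphi$, the radial profile corresponds to a function $f_*\in\mathcal C^\infty([0,1])$ with $f_*(0)=0$ and $\alpha+(1-s)\partial_sf_*>0$ on $[0,1]$. The derivative of $\cF$ at $f_*$ maps $\rho(s)Y(\omega)$ to $(\cL_{\mu_l}\rho)Y$, where
\begin{equation}
\cL_\mu\rho=-a\,s(1-s)^2\rho_{ss}-b\rho_s+(\mu s\Lambda-c)\rho.
\label{eq:L}
\end{equation}
The coefficients are smooth on $[0,1]$, and we only need to know that
$$
a=\frac{p^2}\Lambda>0,\qquad b(0)=\frac{a(0)}{m-1}>0,\qquad b(1)=-\frac\eps me^{2f_*(1)}<0.
$$
Linearizing \eqref{eq:hodo} in the $z$ variable, where $P=y$ varies by $-y\rho'$, shows that $\cL_\mu\rho=0$ is exactly \eqref{eq:lin} with $\lambda=0$.

\subsection{The linearized operator}
Let $\mathcal C_b$ be the space of bounded continuous functions on $]0,1[$, and let $\mathcal D$ be the space of $\rho\in\mathcal C^2(]0,1[)$ for which the equivalent norms
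$$
\|\rho\|_l:=\sup_{]0,1[}\Big\{(1+l+l^2s)|\rho|+\big(1+ls(1-s)\big)|\rho_s|+s(1-s)^2|\rho_{ss}|\Big\}
$$
are finite. Define
$$
w(s)=\exp\int_{1/2}^s\frac{b}{a\,s(1-s)^2},\qquad d\pi=\frac{w\,ds}{a\,s(1-s)^2}.
$$
Then $w(0)=w(1)=0$ and $dw=b\,d\pi$. So $\pi(]0,s[)\leq Cw(s)$ for $s\leq1/2$, and $\pi(]s,1[)\leq Cw(s)$ for $s\geq1/2$. Moreover
\begin{equation}
\cL_\mu\rho\,d\pi=-(w\rho_s)_s\,ds+(\mu s\Lambda-c)\rho\,d\pi,
\label{eq:symmetric}
\end{equation}
and for $\rho\in\mathcal D$ integrations by parts produce no terms at $s=0,1$.

\begin{lem}
The operator $\cL_\mu:\mathcal D\to\mathcal C_b$ is Fredholm of index zero. For large $l$ the operator $\cL_{\mu_l}$ has a positive inverse, and $\|\rho\|_l\leq C\|\cL_{\mu_l}\rho\|_\infty$ with $C$ independent of $l$.
\label{lem:fredholm}
\end{lem}
\begin{proof}
The equation $-(w\rho_s)_sds=g\,d\pi$ is solvable in $\mathcal D$ exactly when $\int g\,d\pi=0$, and then
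\begin{equation}
\rho_s=-\frac1w\int_0^sg\,d\pi=\frac1w\int_s^1g\,d\pi,\qquad|\rho_s|+s(1-s)^2|\rho_{ss}|\leq C\|g\|_\infty.
\label{eq:duhamel}
\end{equation}
Its kernel consists of the constants. The zero-th order term of $\cL_\mu$ is compact, so the index is zero.
\par
Let $\Xi=\frac1{l(M+ls)}$ with $M\geq1$ and $M^2\min\Lambda\geq4\max a$. Since $\mu_l\geq l^2$,
$$
\cL_{\mu_l}\Xi\geq\frac{\min\Lambda}2\,\frac{ls}{M+ls}+\frac b{(M+ls)^2}-\frac Cl.
$$
As $b(0)>0$, this is bounded below by a positive constant for large $l$. For $\rho=\psi\Xi$ we have $\Xi\cL_{\mu_l}\rho\,d\pi=-(w\Xi^2\psi_s)_sds+\psi\,\Xi\cL_{\mu_l}\Xi\,d\pi$. Testing with the negative part of $\psi$ shows that $\cL_{\mu_l}\rho\geq0$ implies $\rho\geq0$. Hence the inverse exists and $|\rho|\leq C\|\cL_{\mu_l}\rho\|_\infty\Xi$. This bounds $(l+l^2s)|\rho|$, and \eqref{eq:duhamel} then bounds $|\rho_s|$ and $s(1-s)^2|\rho_{ss}|$. Taylor's formula on $[s,s+\frac{1-s}l]$ bounds $ls(1-s)|\rho_s|$.
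\end{proof}

\begin{prop}
There is exactly one $\mu_*>0$ for which $\cL_{\mu_*}$ has a kernel in $\mathcal D$. This kernel is spanned by a function $\rho_*$ which is positive on $[0,1]$, with $\rho_*(0)=1$. The kernel of $\cL_0$ is spanned by $\rho_0=1-2\tau/\eps$.
\label{prop:principal}
\end{prop}
\begin{proof}
If $\cL_\mu\rho=0$, \eqref{eq:duhamel} gives $|\rho_s(s)|\leq C\sup_{[0,s]}|\rho|$ for $s\leq1/2$. So $\rho(0)=0$ implies $\rho\equiv0$, and the same holds at $s=1$. In particular all kernels have dimension at most one. The scaling $X(\zeta)\to\eta+X(\zeta-2\eta/\theta)$ gives $\cL_0\rho_0=0$. By Proposition~\ref{prop:radial} the function $\rho_0$ vanishes exactly once, and it changes sign.
\par
For large $l$ the operator $g\mapsto\cL_{\mu_l}^{-1}(s\Lambda g)$ is compact and positive on $\mathcal C([0,1])$, and has the eigenvalue $1/\mu_l$. By the Krein-Rutman theorem its spectral radius is an eigenvalue with a non-negative eigenfunction $\rho_*$. Thus $\cL_{\mu_*}\rho_*=0$ for some $\mu_*\geq0$. By the above $\rho_*>0$ on $[0,1]$ and $\mu_*\neq0$.
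\par
If $\rho\not\equiv0$ solves $\cL_\mu\rho=0$ for another $\mu>0$, then $\int s\Lambda\rho\rho_*d\pi=0$ and $\rho$ changes sign. On one of its nodal intervals $I$ the function $\rho_0$ has no zero, and we may take both positive there. Then $[w(\rho_0\partial_s\rho-\rho\,\partial_s\rho_0)]_{\partial I}\leq0$, while by \eqref{eq:symmetric} this quantity equals $\mu\int_Is\Lambda\rho\rho_0\,d\pi>0$.
\end{proof}

\section{Dependence of the principal eigenvalue on $m$}
\label{section:riccati}
We drop again the stars from $\gamma_*,\s_*,\eps_*$, and set
$$
\nu:=\mu_*-2d,\qquad k:=2+\frac{\rho_*'}{\rho_*}.
$$
The function $k$ is bounded on $]0,+\infty[$, and \eqref{eq:lin} with $\lambda=0$ becomes the Riccati equation
\begin{equation}
\cR[k]:=k'+k^2-(d+2)k+\kappa\big((1-2\tau)k+2\tau\big)=\nu.
\label{eq:riccati}
\end{equation}

\subsection{Trial functions}
The following is a form of Barta's inequality for principal eigenvalues.
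\begin{lem}
Let $j$ be bounded, continuous and piecewise $\mathcal C^1$ on $]0,+\infty[$. Then $\cR[j]-\nu$ either vanishes identically or takes both signs. If it changes sign only once, from negative to positive, then $j\leq k$. If it does so from positive to negative, then $j\geq k$. These inequalities are strict when $\cR[j]-\nu$ has finitely many zeros.
\label{lem:barta}
\end{lem}
\begin{proof}
Let $I=\exp\int^z\big(j+k-d-2+\kappa(1-2\tau)\big)$. Then $(I(j-k))'=I(\cR[j]-\nu)$, and $I(j-k)$ tends to zero at both ends by \eqref{eq:front}-\eqref{eq:infinity}.
\end{proof}

\begin{prop}
We have $0<k<2$, $\;2\gamma<\nu\leq(d+2)\s$, and $|\nu-4\s|\leq C(d)$.
\label{prop:bounds}
\end{prop}
\begin{proof}
The function $\cR[0]=2\kappa\tau$ increases strictly from $2\gamma$. Hence $\nu>2\gamma$ and $k>0$.
\par
Next $\cR[2]-\nu=2K-\mu_*$ with $K=\kappa(1-\tau)$. The function $K$ goes from $+\infty$ to $\s+N<\gamma+d<\mu_*/2$, and
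$$
(1-\tau)\frac{K'}K=2-\gamma-\frac\eps\tau+(K-d)\tau.
$$
For $K=\mu_*/2>d$ the right-hand side is strictly increasing in $\tau$. At the last point where $K=\mu_*/2$ we have $K'\leq0$, so $K'<0$ at any earlier such point. Thus $2K-\mu_*$ has at most two zeros and changes sign once, and $k<2$.
\par
For the remaining bounds we use $\tau'=L-\kappa\tau(1-\tau)>0$. Take $j=\min(d\,\tau,2)$. Where $j<2$ we have $2-j\leq2(1-\tau)$, so $\kappa\tau(2-j)\leq2L\leq2\s+2j$ and
$$
\cR[j]=d\,\s-4j+j^2+\kappa\tau(2-j)\leq(d+2)\s.
$$
Where $j=2$ we have $\cR[j]\leq2L/\tau-2d\leq d\,\s$. Hence $\nu\leq(d+2)\s$. Finally
$$
\cR[2\tau]=4L-2L\Gamma+4\tau^2-2(d+2)\tau,
$$
and $0\leq L\Gamma\leq1+N$, which gives the last claim.
\end{proof}

\subsection{Monotonicity}
We now regard $k$ as a function of $\tau$ and introduce
$$
E=(1-2\tau)k+2\tau,\qquad R=\nu+(d+2)k-k^2,\qquad B=E-\tau(1-\tau)k_\tau.
$$
Proposition~\ref{prop:bounds} gives $E>0$ and $R\geq\nu$. By \eqref{eq:defQ}, equation \eqref{eq:riccati} takes either of the forms
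\begin{equation}
L\left(k_\tau+\frac{QB}\tau\right)=R,\qquad L\Gamma B=LE-\tau(1-\tau)R.
\label{eq:twoforms}
\end{equation}
In the first one the radial orbit enters only through $L$ and $Q$, which we have already ordered. What is missing is the sign of $B$.

\begin{lem}
There holds $B\geq0$ on $]0,1[$.
\label{lem:B}
\end{lem}
\begin{proof}
Suppose that $B<0$ on a maximal interval $]\tau_-,\tau_+[$. On this interval $k$ increases, and $g=\frac{k-2\tau}{\tau(1-\tau)}$ satisfies
$$
g_\tau=\frac{2\tau(1-\tau)-B}{\tau^2(1-\tau)^2}>\frac2{\tau(1-\tau)}.
$$
Since $0<k<2$ means $-\frac2{1-\tau}<g<\frac2\tau$, we have $0<\tau_-<\tau_+<1$.
\par
At a zero of $B$ there holds $\tau(1-\tau)k_\tau=E$ and $R=Lk_\tau$. Differentiating the second identity of \eqref{eq:twoforms} at such a point gives
$$
\tfrac12L\Gamma B_\tau=L(1-k)-(2-k)E.
$$
This is non-negative at $\tau_+$, so $k(\tau_+)<1$ and $k<1$ on $[\tau_-,\tau_+]$. There the right-hand side equals $\tau(1-k)Z$, with
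$$
Z=\frac\s\tau+N-4-\frac k\tau\cdot\frac k{1-k}-\frac{2k(1-\tau)}\tau.
$$
Thus $Z(\tau_-)\leq0\leq Z(\tau_+)$. But $\tau(1-\tau)k_\tau>E\geq k$ on the interval, so $k(1-\tau)/\tau$ increases, and so do $k/\tau$ and $k$. Hence $Z$ is strictly decreasing, a contradiction.
\end{proof}

\begin{prop}
The ratio $\nu/(\s+N)$ is a non-increasing function of $m$.
\label{prop:monotone}
\end{prop}
\begin{proof}
Take two exponents as in Proposition~\ref{prop:order}, and use $k=k_2(\tau)$ as a trial function for the first one. Since $Q_1\geq Q_2$, $B_2\geq0$ and $\s_1>\s_2$,
$$
\cR_1[k]=L_1\left(k_\tau+\frac{Q_1B_2}\tau\right)-R_2+\nu_2\geq\nu_2+\frac{\s_1-\s_2}{L_2}R_2\geq\nu_2\,\frac{\s_1+N}{\s_2+N}.
$$
By Lemma~\ref{lem:barta} the same lower bound holds for $\nu_1$.
\end{proof}

\section{Non-radial profiles}
\label{section:nonradial}
\subsection{Functional setting}
\label{section:setting}
Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$, with the norm $|Y|=(\dim\mathcal H_l)^{1/2}\|Y\|_{L^2}$ for the uniform probability measure. It dominates the supremum norm. It is the norm induced by the Fourier algebra of $O(d)$, which is a Banach algebra \cite{E}. Hence for $Y\in\mathcal H_l$ and $\tilde Y\in\mathcal H_{n}$,
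$$
Y\tilde Y=\sum_{j=|l-n|}^{l+n}Y_j,\qquad Y_j\in\mathcal H_j,\qquad\sum_j|Y_j|\leq|Y||\tilde Y|.
$$
Moreover $2\nabla Y\cdot\nabla\tilde Y=\sum_j(\mu_l+\mu_n-\mu_j)Y_j$, and these coefficients are at most $2(1+N)\,l\,n$ in absolute value.
\par
Let $\cX$ and $\cY$ be the Banach spaces of sums $\sum_i\rho_i(s)Y_i(\omega)$, $Y_i\in\mathcal H_{l_i}$, with the norms
$$
\|\cdot\|_\cX=\inf\sum_i\|\rho_i\|_{l_i}|Y_i|,\qquad\|\cdot\|_\cY=\inf\sum_i\|\rho_i\|_\infty|Y_i|.
$$
The infimum runs over all representations with $\rho_i\in\mathcal D$ and $\rho_i\in\mathcal C_b$ respectively. In $\cX$ we also require that $f(0,\cdot)$ has mean zero. Then $\cY$ is a Banach algebra, and
$$
f,\quad f_s,\quad s\Delta_\omega f,\quad s(1-s)^2f_{ss},\quad|\nabla_\omega f|^2,\quad s(1-s)\nabla_\omega f\cdot\nabla_\omega f_s
$$
are bounded linear or quadratic maps from $\cX$ to $\cY$. Therefore $\cF:\R^2\times\cX\to\cY$ is analytic near $(m_0,\s_*,f_*)$. It commutes with the action of $O(d)$.
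\par
For $(m,\s,f)$ near this point, \eqref{eq:param} defines a continuous function $u$, which we extend by zero for $z\leq f(0,\omega)$. It satisfies $r^{-\gamma}u(r\omega)\to e^{-\gamma f(1,\omega)}$. Since $\nabla u^m=\mathcal O(s^{1/\theta-1})$ vanishes at the free boundary, no singular term appears there and
\begin{equation}
\big(\Delta u^m-x\cdot\nabla u+\gamma u\big)dx=\frac{u^m|x|^{N}}{\theta s^2(1-s)}\,\cF\;ds\,d\omega.
\label{eq:residual}
\end{equation}
So $u$ is a focusing profile if and only if $\cF=0$. If $(\s,f)$ is at distance $\eta$ from the radial solution with the same $m$, then $X$ moves by $\mathcal O(\eta)(1+|\log(1-s)|)$. Since $(1-s)X_s$ is bounded below, it follows that
\begin{equation}
|u^{m-1}-u_*^{m-1}|\leq C\eta(1+|x|)^2.
\label{eq:pressure}
\end{equation}

\subsection{An identity for the exponent}
For $z>0$ let $\Phi$ be a multiple of $(2/\theta-y)W\exp(-\int_1^z\kappa)$. By \eqref{eq:front} it is smooth up to $z=0$ and does not vanish there, and we normalize $\Phi(0)=-1$. It changes sign once, and by \eqref{eq:infinity} it decays with its derivatives like $e^{-|x|/C}$ or faster. From \eqref{eq:plane} one checks that
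$$
\Phi''+N\Phi'+\kappa\Psi=0,\qquad\Psi:=\Phi'+(d+\gamma_*)\Phi.
$$
In particular $\Psi(0)=0$. Setting $\Phi=-|x|^{-d-\gamma_*}$ in the unit ball thus gives a $\mathcal C^{1,1}_{loc}$ solution of the adjoint equation
\begin{equation}
mu_*^{m-1}\Delta\Phi+x\cdot\nabla\Phi+(d+\gamma_*)\Phi=0\quad\text{in }\R^d\setminus\{0\}.
\label{eq:adjoint}
\end{equation}

\begin{lem}
Let $u$ be as in Section~\ref{section:setting}, and let $u_*$ be the radial profile with the same $m$. With $\cB:=u^m-u_*^m-mu_*^{m-1}(u-u_*)\geq0$ there holds
\begin{equation}
\int\Phi\big(\Delta u^m-x\cdot\nabla u+\gamma u\big)dx=\int\cB\,\Delta\Phi\,dx+(\gamma-\gamma_*)\int u\Phi\,dx.
\label{eq:identity}
\end{equation}
Moreover $\int u_*^m\Delta\Phi\,dx=0$ and $\int u_*\Phi\,dx>0$. There is $z_0>0$, larger than the zero of $\Phi$, such that $\Delta\Phi<0$ for $z<z_0$ and $\Delta\Phi>0$ for $z>z_0$.
\label{lem:identity}
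\end{lem}
\begin{proof}
Since $u$ vanishes near the origin, integration by parts and \eqref{eq:adjoint} turn the left-hand side of \eqref{eq:identity} into
$$
\int(u^m-mu_*^{m-1}u)\Delta\Phi+(\gamma-\gamma_*)\int u\Phi.
$$
The choice $u=u_*$ gives $\int u_*^m\Delta\Phi=0$, and \eqref{eq:identity} follows. As $m\Delta u_*^m=u_*(y-\s_*)$, we also get $\int u_*\Phi\,(y-\s_*)=0$. Hence $(2/\theta-\s_*)\int u_*\Phi=\int u_*\Phi\,(2/\theta-y)>0$.
\par
In the unit ball $\Delta\Phi<0$. For $z>0$ the sign of $\Delta\Phi$ is that of $-\Psi$, and
\begin{equation}
H(z)\Psi(z)=-(2+\gamma_*)(d+\gamma_*)\int_0^zH\Phi,\qquad H:=\exp\int^z(\kappa-2-\gamma_*).
\label{eq:volterra}
\end{equation}
So $H\Psi$ increases from $0$ until the zero of $\Phi$ and decreases afterwards. It must become negative because $\int u_*^m\Delta\Phi=0$.
\end{proof}

\begin{prop}
The maps $m\mapsto(\s_*,f_*)\in\R\times\cX$ and $m\mapsto(\mu_*,\rho_*)\in\R\times\mathcal D$ are analytic. The derivative $T_m:=D_{(\s,f)}\cF(m,\s_*,f_*)$ is Fredholm of index zero. Its kernel is $\{0\}\times\rho_*\mathcal H_l$ if $\mu_*(m)=\mu_l$ for some $l$, and is trivial otherwise.
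\label{prop:kernel}
\end{prop}
\begin{proof}
The operator $T_m$ preserves degrees. Its radial block $(\delta,\rho)\mapsto\delta\,\partial_\s\cF+\cL_0\rho$, with $\rho(0)=0$, has index zero. Let $(\delta,\rho)$ be in the kernel of this block, and let $u$ correspond to $(\s_*+\eta\delta,f_*+\eta\rho)$. By \eqref{eq:residual} the left-hand side of \eqref{eq:identity} is $\mathcal O(\eta^2)$. By \eqref{eq:pressure} and the inequality $\cB\leq m|u^{m-1}-u_*^{m-1}||u-u_*|$, we have $\int\cB\Delta\Phi=o(\eta)$. Hence $\delta=0$, and then $\rho=0$ because $\rho_0(0)\neq0$.
\par
The radial block is thus invertible. The implicit function theorem, together with the uniqueness of the radial profile, gives the analyticity of $(\s_*,f_*)$. The blocks of degree $l\geq1$ are covered by Lemma~\ref{lem:fredholm} and Proposition~\ref{prop:principal}. Finally, by \eqref{eq:symmetric} the range of $\cL_{\mu_*}$ is $\{g:\int g\rho_*d\pi=0\}$, which does not contain $s\Lambda\rho_*$. So the implicit function theorem also applies to the system $\cL_\mu\rho=0$, $\rho(0)=1$.
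\end{proof}

\begin{rmk}
Equation \eqref{eq:volterra} and the definition of $\Psi$ form a Volterra system with locally bounded kernel. Hence $\Phi$ and $\Psi$ depend continuously on $m$, locally uniformly in $z$. Their decay at infinity is locally uniform in $m$ by the explicit formula.
\label{rmk:continuity}
\end{rmk}

\subsection{Proof of Theorem \ref{theo:linear}}
Write $\rho=\psi\rho_*$ in \eqref{eq:form}. The weight $A$ vanishes at both ends, so after an integration by parts the integral equals
$$
\int_0^\infty\big[(\mu_*-\mu_l)\psi^2-(\psi')^2\big]\rho_*^2A\,dz.
$$
The degree $l$ is therefore unstable if and only if $\mu_l<\mu_*$. The functions $\s_*$ and $\nu=\mu_*-2d>0$ are analytic by Proposition~\ref{prop:kernel}. Proposition~\ref{prop:order} gives $d\s_*/dm<0$, and Proposition~\ref{prop:monotone} then gives
$$
\frac{d\mu_*}{dm}\leq\frac\nu{\s_*+N}\,\frac{d\s_*}{dm}<0.
$$
The two-sided bound is in Proposition~\ref{prop:bounds}. That proposition and Lemma~\ref{lem:limits} show that $\mu_*\to2d$ when $m\to+\infty$, and that $\mu_*\sim4/(m-1)$ when $m\to1$. Since $\mu_2=2d$, the remaining statements follow.\qed

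\subsection{Proof of Theorem \ref{theo:nonlinear}}
If $m_0$ is none of the $m_l$ then $T_{m_0}$ is invertible, and (i) follows from the implicit function theorem.
\par
For (ii) we restrict $\cF$ to $G$-invariant functions and subtract the radial branch. The theorem of Crandall and Rabinowitz \cite{CR} provides a smooth curve of zeros, tangent to the kernel, under two conditions: $T_{m_l}$ has index zero and a one-dimensional kernel, and $\frac d{dm}T_m$ maps this kernel out of the range of $T_{m_l}$. The first holds by Proposition~\ref{prop:kernel}, the kernel being spanned by $(0,\rho_*Y)$. For the second we differentiate $\cL_{\mu_*}\rho_*=0$ with respect to $m$ and obtain
$$
\Big(\frac d{dm}\cL_{\mu_l}\Big)\rho_*+\frac{d\mu_*}{dm}\,s\Lambda\rho_*\in\operatorname{Range}\cL_{\mu_l}\qquad\text{at }m=m_l.
$$
The second term is not in this range by Theorem~\ref{theo:linear}, so neither is the first. Along the curve $f=f_*+\eta\rho_*Y+\mathcal O(\eta^2)$, and the shape of the hole is read at $s=0$.
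\par
To prove (iii), let $(m^n,\s^n,f^n)\to(m_0,\s_*,f_*)$ be non-radial zeros of $\cF$. It is enough to show that $\gamma^n>\gamma_*(m^n)$ along a subsequence. Let $\eta_n>0$ be the distance from $(\s^n,f^n)$ to the radial solution for $m^n$. Divided by $\eta_n$, the differences have norm one and their images by $T_{m_0}$ tend to zero. Since $T_{m_0}$ is Fredholm, a subsequence converges to an element $(0,\rho_*Y)$ of its kernel, with $Y\neq0$. At each point with $z>0$ the first variation of $u^m$ is then $-W'\rho_*Y$, so that
$$
\frac{\cB^n}{\eta_n^2}\longrightarrow\frac\theta2\,W\chi^2Y^2,\qquad\chi:=y\rho_*.
$$
Fix $z_1>0$ smaller than the zero of $\Phi$. For $z\geq z_1$ we have $\cB^n\leq C\eta_n^2|x|^C$ by \eqref{eq:pressure}, and dominated convergence applies thanks to Remark~\ref{rmk:continuity}. For $z\leq z_1$ and $n$ large we have $-\cB^n\Delta\Phi^n\geq0$, and Fatou's lemma applies. Identity \eqref{eq:identity} thus gives, for some $C>0$,
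$$
\liminf_{n\to\infty}\frac{\gamma^n-\gamma_*(m^n)}{\eta_n^2}\geq-C\int_{z>0}W\chi^2\Delta\Phi\,dx=C\int_{z>0}W\big(\chi^2(z_0)-\chi^2\big)\Delta\Phi\,dx,
$$
where we used $\int u_*^m\Delta\Phi=0$. By Propositions~\ref{prop:radial} and \ref{prop:bounds},
$$
\frac{\chi'}\chi=\frac{y'}y+k-2<0.
$$
So $\chi^2(z_0)-\chi^2$ has the same sign as $\Delta\Phi$, and the last integral is positive.\qed

\end{document}
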